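\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{construct}[thm]{Construction}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lv}{\check\Lambda}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
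\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}

\title{Non-archimedean periods from a Picard--Lefschetz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Karwa and Lai that the non-archimedean
and algebraic period maps of a log Calabi--Yau surface agree, a case of a
conjecture of Kontsevich and Soibelman. The proof uses algebraic tori as charts
and rests on one monodromy formula. It needs no genericity, and it extends to
surfaces without good reduction.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}

Put $K=\C((t))$ and $R=\C[[t]]$. Let $(Y,D)$ be a \emph{Looijenga pair} over
$K$, that is, a smooth projective rational surface with an anticanonical cycle
of rational curves $D=D_1+\dots+D_n$, and let $U=Y\setminus D$. As in \cite{KL},
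we assume that $(Y,D)$ comes from a toric pair $(\bar Y,\bar D)$ by blowing up
smooth $K$-points of the boundary. This can always be arranged by a finite
extension of $K$ and by blowing up nodes of $D$ \cite[Proposition 1.3]{GHK1}.
We write the centres on $\bar D_i$ as $x_i=-\mu_{ij}$, where $x_i$ is a monomial
coordinate and $\mu_{ij}\in K^\times$.

The surface $U$ has two period maps. The \emph{algebraic period map} is
\[
\Pc\colon D^\perp=\{L\in\Pic(Y): L\cdot D_i=0\text{ for all }i\}
\longrightarrow \Pic^0(D)\cong K^\times,\qquad L\longmapsto L|_D .
\]
The other comes from a retraction $\rho\colon U^\an\to\Sk(U)\cong\R^2$ of the
Berkovich space onto the essential skeleton. Over the complement
$\iota\colon\Sk(U)^\sm\hookrightarrow\Sk(U)$ of a finite set, $\rho$ is an
affinoid torus fibration. There it defines a \emph{$K$-affine structure}
\cite{KS}, an extension
\begin{equation}\label{ext}
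0\longrightarrow K^\times\longrightarrow\Aff_K\longrightarrow\Lv\longrightarrow0
\end{equation}
of the local system $\Lv$ of integral cotangent vectors. Pairing with its class
gives the \emph{non-archimedean period map}
$\Pc^\an\colon H_1(\Sk(U)^\sm,\Lv)\to K^\times$.

\begin{thm}\label{main}
Suppose that all $\mu_{ij}$ lie in $R^\times$. Then $\Pc^\an$ descends to
$H_1(\Sk(U),\iota_*\Lv)$, and there is an isomorphism of this group with
$D^\perp$ for which the following diagram commutes.
\[
\begin{tikzcd}
H_1(\Sk(U),\iota_*\Lv)\ar[rr,"\Pc^\an"]\ar[rd,"\sim"'] && K^\times\\
& D^\perp\ar[ur,"\Pc"'] &
\end{tikzcd}
\]
\end{thm}

\begin{rmk}
This is the main theorem of Karwa and Lai \cite{KL}, in the stronger form of
\cite[\S6.5]{KL}. They state it for the torsion-free part of the homology group,
which turns out to be the whole group. Their standing assumption
\cite[\S3.4]{KL} says that the $\mu_{ij}$ are units with distinct residues for
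each $i$. In that case our $\rho$ is their fibration (Lemma \ref{flop}). When
residues coincide they define $\Pc^\an$ by analytic continuation in the
$\mu_{ij}$. Here it still comes from a fibration, and it is given by the same
monomials in the $\mu_{ij}$, so it equals their continuation.
\end{rmk}

The case of \cite[Conjecture 10]{KS} established in \cite{KL} follows.

\begin{cor}\label{integrals}
Suppose also that the $\mu_{ij}$ converge, so that $U$ is a family of complex
surfaces $U_t$ over a punctured disc. Let $\Omega_t$ be the logarithmic volume
form and $\gamma_0$ the suitably oriented class of the compact torus. If
$\gamma\in H_1(\Sk(U),\iota_*\Lv)$ corresponds to
$\gamma_t\in H_2(U_t,\Z)/\Z\gamma_0\cong D^\perp$, then $\Pc^\an(\gamma)$ is the
Laurent expansion of
\[
t\longmapsto\exp\Big(2\pi\sqrt{-1}\,
\textstyle\int_{\gamma_t}\Omega_t\Big/\int_{\gamma_0}\Omega_t\Big).
\]
\end{cor}

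Theorem \ref{bad} extends both statements to arbitrary $\mu_{ij}\in K^\times$.
This allows centres that specialise to nodes, which \cite{KL} excludes.

\subsection{Motivation}

In a Lefschetz fibration, relations among vanishing cycles give $2$-cycles. We
show that the periods of $U$ come from the multiplicative version of this fact.
The centre $x_i=-\mu_{ij}$ determines a monomial $w_{ij}=x_i/\mu_{ij}$ and a
singular point of $\Sk(U)$. Around that point, the monodromy of $\Aff_K$ acts on
monomials $f$ by the Picard--Lefschetz formula
\begin{equation}\label{PL}
f\longmapsto f\cdot w_{ij}^{\operatorname{ord}_{D_i}(f)} .
\end{equation}
Consequently a tropical cycle amounts to a product $\prod w_{ij}^{a_{ij}}$ which
is constant, and its period is the value of the constant. The same products
describe $D^\perp$ and $\Pc$.

To reach \eqref{PL} quickly we change the order of construction. The model in
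\cite{KL} is obtained by blowing up all the centres, degenerating, and then
moving the exceptional curves into place by flops. We degenerate once before
each centre is blown up. The standard affine charts of these blowups then
exhibit $\rho$ locally as the tropicalisation of algebraic tori in $U$.

Several steps of \cite{KL} thereby become unnecessary: the formal toric
neighbourhoods of strata (\S3.7 there), the rank computations and the bases of
spokes and wings (\S4), the tracking of coordinates through flops
(\S\S5.3--5.5), the \v Cech cocycle (\S\S6.1--6.2) and the analytic continuation
(\S6.5). Beyond the definitions of $\rho$ and $\Aff_K$, the proof of Theorem
\ref{main} uses only elementary toric geometry and topology.

\subsection{Relations to other works}

The closest work is \cite{KL}, which contains the only earlier proof that we
know. From it we take the statement, the fibration in the generic case, the plan
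of writing both periods as monomials in the $\mu_{ij}$, and the observation
\eqref{leading} below. We do not rely on any of its results. The definition of
$\Aff_K$ and the local model of a focus-focus singularity are due to Kontsevich
and Soibelman \cite[\S\S7--8]{KS}. The general theory of non-archimedean SYZ
fibrations, which \cite{KL} adapts, is in \cite{NXY}. For a recent use of
$K$-affine structures on curves, see \cite{KR}.

Our other ingredients also have precedents. Deformation to the normal cone of the
boundary followed by the blowup of a section appears in \cite[\S5]{GPS}.
Exchanging the order of two blowups is the device of Hironaka's example
\cite[Appendix B, 3.4.1]{Har}. Our tori are related by cluster mutations
\cite{GHK3}. The formula for $\Pc$ is essentially
\cite[Lemma 2.8 and Proposition 2.9]{GHK2}, and we include a direct proof.
Tropical cycles on affine surfaces go back to Symington \cite{Sym}, and their
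homology theory is developed in \cite{Rud}. They are used to compute complex
period integrals of mirror families in \cite{RS,LZ}.

\subsection{Outline}

After fixing conventions in \S\ref{prelim}, we compute $\Pc$ and construct
$\rho$ in \S\ref{logcy}. Formula \eqref{PL} is proved in \S\ref{Kaff}. In
\S\ref{period} we deduce Theorem \ref{main} and then remove its hypothesis.

\section{Preliminaries}\label{prelim}

We write $\val=-\log|\cdot|$, with $\val t=1$. Let $N\cong\Z^2$ be a lattice
with dual $M$, and let $T=\Spec K[M]$. A \emph{monomial} is a function $cz^m$
with $c\in K^\times$ and $m\in M$. The map $\trop\colon T^\an\to N_\R$ is
defined by $\langle m,\trop(p)\rangle=\val z^m(p)$.

\subsection{Models and skeletons}

A \emph{model} of $U$ is a regular proper flat $R$-scheme $\Yc$ with a
horizontal divisor $\Dc$ such that $(\Yc\setminus\Dc)_K=U$ and the
\emph{boundary} $\{t=0\}+\Dc$ is reduced with simple normal crossings. By
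properness, each $p\in U^\an$ specialises to a point of the special fibre, its
\emph{reduction}. For each boundary component $F$ choose a local equation $f_F$
at the reduction of $p$, and set
\[
\rho(p)=\big(\val f_F(p)\big)_F .
\]
This is the usual continuous retraction onto the \emph{skeleton} of the model
\cite[\S4]{GRW}. (Intersections of boundary components are connected in all our
models.) The skeleton is a polyhedral complex with a cell for each boundary
stratum in the special fibre. The point $\rho(p)$ lies in an open cell exactly
when $p$ reduces into the corresponding open stratum.

\begin{eg}\label{toric}
For a toric model of $T$, the $f_F$ are monomials $t^az^m$ dual to the
generators of a cone of its fan in $N_\R\times\R_{\ge0}$. Hence the skeleton is
the height one slice of the fan, a polyhedral decomposition of $N_\R$, and
$\rho=\trop$.
\end{eg}

\subsection{Affinoid torus fibrations}

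A \emph{torus chart} over an open subset $V$ of the skeleton is an isomorphism
$\rho^{-1}(V)\cong\trop^{-1}(V')$ covering a homeomorphism of $V$ with an open
set $V'\subseteq\R^2$. The map $\rho$ is an \emph{affinoid torus fibration}
wherever such charts exist. In a chart, the valuation of an invertible analytic
function is an affine function on $V'$ with integral slope \cite[\S4.1]{KS}.
These slopes form the local system $\Lv$.

\section{Log Calabi--Yau surfaces}\label{logcy}

\subsection{Toric models}

\begin{setup}
Let $v_1,\dots,v_n\in N$ be the primitive generators of the rays of the fan of
$\bar Y$, in cyclic order and indexed modulo $n$. Define $m_i\in M$ by
$\langle m_i,v_i\rangle=0$ and $\langle m_i,v_{i-1}\rangle=1$, and put
$\nu_i=\bar D_i\cap\bar D_{i+1}$. Then $x_i=z^{m_i}$ is a coordinate on
$\bar D_i$ with a zero at $\nu_{i-1}$ and a pole at $\nu_i$. For
$1\le j\le k_i$ put
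\[
w_{ij}=x_i/\mu_{ij},\qquad q_{ij}=\{1+w_{ij}=0\}\in\bar D_i .
\]
The morphism $\pi\colon Y\to\bar Y$ blows up $q_{i1},\dots,q_{ik_i}$ in turn,
each on the strict transform of $\bar D_i$. These points may coincide. Let
$E_{ij}\in\Pic(Y)$ be the class of the total transform of the exceptional curve
of $q_{ij}$.
\end{setup}

For a tuple of integers $a=(a_{ij})$ write $w^a=\prod w_{ij}^{a_{ij}}$, and let
\[
A=\Big\{a:\sum_{i,j}a_{ij}m_i=0\Big\}=\{a: w^a\text{ is constant}\}.
\]
For $a\in A$ we have $w^a=\prod\mu_{ij}^{-a_{ij}}$. We will identify both period
maps with $A\to K^\times$, $a\mapsto w^a$.

\subsection{Algebraic periods}

The isomorphism $\Pic^0(D)\cong K^\times$ is the holonomy around $D$: trivialise
the line bundle on each $D_i$ by a section $\sigma_i$, and take
$\prod_i\sigma_i(\nu_i)/\sigma_{i+1}(\nu_i)$.

\begin{prop}\label{algebraic}
The map $L\mapsto a=(L\cdot E_{ij})$ is an isomorphism $D^\perp\to A$, and
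$\Pc(L)=w^a$.
\end{prop}

\begin{proof}
A line bundle $\bar L$ on $\bar Y$ is given by local generators $z^{u_i}$ on the
affine toric charts around the $\nu_i$ \cite[\S\S3.3--3.4]{Ful}. The $u_i\in M$
are unique up to a common translation. They are subject only to
$u_i-u_{i-1}=d_im_i$ with $d_i\in\Z$, and then $d_i=\bar L\cdot\bar D_i$. Thus
$\Pic(\bar Y)=\{(d_i):\sum d_im_i=0\}$. Every $L\in\Pic(Y)$ is uniquely
$\pi^*\bar L-\sum a_{ij}E_{ij}$, with $a_{ij}=L\cdot E_{ij}$, and it lies in
$D^\perp$ exactly when $d_i=\sum_ja_{ij}$ for all $i$. This proves the first
claim.

Identify $D$ with $\bar D$, so that $L|_D=\bar L|_{\bar D}(-\sum a_{ij}q_{ij})$.
For $L\in D^\perp$ this bundle is trivialised on $D_i$ by
\[
\sigma_i=z^{u_{i-1}}\prod_j(1+w_{ij})^{a_{ij}}
=z^{u_i}\prod_j\mu_{ij}^{-a_{ij}}\,(1+w_{ij}^{-1})^{a_{ij}} .
\]
At $\nu_i$, evaluate $\sigma_i$ by the second expression and $\sigma_{i+1}$ by
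the first. The ratio is $\prod_j\mu_{ij}^{-a_{ij}}$, and the product over $i$ is
$w^a$.
\end{proof}

\subsection{Construction of the model}\label{modelsec}

Until \S\ref{badsec} we assume $\mu_{ij}\in R^\times$. Let $\bar\Yc$ be the
smooth toric $R$-scheme with the same fan as $\bar Y$. We write $\Dc_i$ for the
closure of $\bar D_i$ and for each of its strict transforms. At every stage
$\Dc_i$ contains two kinds of curve: the component $C_i$ of its special fibre on
which $x_i$ is non-constant, and the closures $Q_{ij}$ of the points $q_{ij}$.

\begin{construct}\label{model}
Starting from $\bar\Yc$, for each $i$ in turn, blow up
\[
C_i,\ Q_{i1},\ C_i,\ Q_{i2},\ \dots,\ C_i,\ Q_{ik_i}
\]
in this order. Call the result $\Yc$, and put $\Dc=\sum\Dc_i$. Let $\Xc$ be the
toric model obtained by omitting the blowups of the $Q_{ij}$.
\end{construct}

Each $C_i$ is a boundary stratum contained in a single vertical component, so
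blowing it up adds a vertical component of multiplicity one. Since $\mu_{ij}$ is
a unit, $Q_{ij}$ crosses the special fibre transversally at a point of the open
stratum of $C_i$. Blowing it up preserves the normal crossings and does not
change which boundary components meet. Hence $(\Yc,\Dc)$ is a model of $U$ with
the same skeleton as $\Xc$, namely a polyhedral decomposition of $B=N_\R$. The
$j$th blowup of $C_i$ creates the vertex $jv_i$. We set
\[
\Gamma=\{jv_i:1\le j\le k_i\},\qquad B^\sm=B\setminus\Gamma,\qquad
B_0=B\setminus\bigcup_{k_i>0}[1,\infty)v_i .
\]
We take $\Sk(U)=B$ and $\Sk(U)^\sm=B^\sm$. (All the blowups are log crepant, so
$B$ is the essential skeleton in the sense of \cite[\S5.1]{BM}. We do not need
this.)

The next lemma serves only to match our statement with that of \cite{KL}.

\begin{lem}\label{flop}
If $\mu_{i1},\dots,\mu_{ik_i}$ have distinct residues for each $i$, then $\Yc$
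is the model given by the blowups and flops of \cite[\S3.6]{KL}.
\end{lem}

\begin{proof}
Fix $i$ and drop it from the notation. The recipe of \cite{KL} starts by blowing
up the disjoint sections $Q_1,\dots,Q_k$. Its $l$th step blows up $C$ and then,
for each $j\ge l$, flops the curve in which the exceptional divisor over $Q_j$
meets the vertical component that contained $C$.

Such a flop exchanges the blowups of $Q_j$ and $C$. Indeed, at $C\cap Q_j$ there
are regular parameters $t,g,y$ with $C=\{t=y=0\}$ and $Q_j=\{g=y=0\}$. In these
parameters the two blowups are the star subdivisions of the cone
$\langle\epsilon_t,\epsilon_g,\epsilon_y\rangle$ at $\epsilon_t+\epsilon_y$ and
$\epsilon_g+\epsilon_y$. The two orders differ only in the diagonal of the
quadrilateral
$\epsilon_t,\epsilon_g,\epsilon_g+\epsilon_y,\epsilon_t+\epsilon_y$. If $Q_j$
comes first, the diagonal joins $\epsilon_t$ to $\epsilon_g+\epsilon_y$, and
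this is the curve being flopped. So the recipe changes the sequence of blowups
as follows:
\[
Q_1\cdots Q_k\ \leadsto\ CQ_1\cdots Q_k\ \leadsto\ CQ_1CQ_2\cdots Q_k\
\leadsto\ \cdots\ \leadsto\ CQ_1CQ_2\cdots CQ_k.\qedhere
\]
\end{proof}

\subsection{Construction of the fibration}\label{fibsec}

Fix $i$ and abbreviate $v_i,x_i,k_i,w_{ij}$ to $v,x,k,w_j$. Choose $m'\in M$
with $\langle m',v\rangle=1$. For $0\le j\le k$ put
\[
y_j=\frac{z^{m'}}{t^j(1+w_1)\cdots(1+w_j)},\qquad
T_j=\Spec K[x^{\pm1},y_j^{\pm1}],
\]
so that $T_0=T$. The open edges of $B$ along $\R_{>0}v$ are $e_j=(j,j+1)v$ for
$j<k$, and $e_k=(k,\infty)v$. Let $V_j$ be the union of $e_j$ and the two
adjacent open $2$-cells $V_j^\pm$, labelled so that $\pm m_i>0$ on $V_j^\pm$.

\begin{prop}\label{charts}
The map $\rho\colon U^\an\to B$ is an affinoid torus fibration over $B^\sm$.
More precisely:
\begin{enumerate}
\item[(i)] over $B_0$ it coincides with $\trop\colon T^\an\to N_\R$;
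\item[(ii)] $T_j$ is open in $U$, and $(x,y_j)$ is a torus chart over $V_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F_j$ be the vertical component with vertex $jv$, for $0\le j\le k$, and let
$F_{k+1}=\Dc_i$.

\emph{Off the rays.} Suppose that $p\in U^\an$ reduces on $\bar\Yc$ into the
open stratum of $C_i$. Its reduction on $\Yc$ then lies on at least one of
$F_1,\dots,F_{k+1}$, and on no other boundary component except possibly $F_0$.
So $\rho(p)\in\R_{>0}v_i$. If this happens for no $i$, then $p$ reduces into
$\bar\Yc\setminus\bigcup Q_{ij}$, over which $\Yc=\Xc$. By Example \ref{toric},
$p\in T^\an$ and $\rho(p)=\trop(p)\notin\bigcup_i\R_{>0}v_i$. Thus $\rho$ and
$\trop$ have the same fibres over the complement of the open rays.

\emph{On the edges.} Let $\Ac_j=\Spec R[x^{\pm1},y_j]$. Then $\Ac_0$ is the
toric chart of $\bar\Yc$ for the ray through $v$, and the blowups for indices
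other than $i$ do nothing over it. We claim that after $j$ pairs of blowups,
$\Ac_j$ is an open subscheme in which $\{y_j=0\}$ is the whole part of $\Dc_i$
over $\Ac_0$. Given this for some $j<k$, the blowup of $(t,y_j)$ has the two
charts
\[
\Wc_j=\Spec R[x^{\pm1},y_j,t/y_j]\qquad\text{and}\qquad
\Spec R[x^{\pm1},y_j/t].
\]
The first misses $\Dc_i$, so it survives unchanged in $\Yc$. In the second we
blow up $(y_j/t,\,1+w_{j+1})$, and the chart containing $\Dc_i$ is $\Ac_{j+1}$.
This proves the claim. Put $\Wc_k=\Ac_k$.

Each $\Wc_j$ is open in $\Yc$, meets $U$ in $T_j$, and contains the open stratum
of $F_j\cap F_{j+1}$. On it, $F_{j+1}$ has equation $y_j$, and $F_j$ has
equation $t/y_j$ (or $t$ if $j=k$). Therefore
\[
\rho^{-1}(e_j)=\{p\in T_j^\an:\ \val x(p)=0,\ \ 0<\val y_j(p)<1\},
\]
with no upper bound if $j=k$, and on this set $\rho(p)=(j+\val y_j(p))\,v$.

\emph{Gluing.} Use the coordinates $(\alpha,\beta)=(m_i,m')$ on $B$. Put
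$\trop_j=(\val x,\val y_j)$ on $T_j^\an$, and consider the homeomorphism
\[
\phi_j\colon B\to\R^2,\qquad
\phi_j(\alpha,\beta)=\big(\alpha,\ \beta-j-j\min(\alpha,0)\big).
\]
Where $\val x\ne0$, each $1+w_l$ is invertible, of valuation $\min(\val x,0)$.
So this locus is the same in $T^\an$ and in $T_j^\an$, and on it
$\trop_j=\phi_j\circ\trop$. Together with the two previous steps, this shows
that $\rho^{-1}(V_j)=\trop_j^{-1}(\phi_j(V_j))$ and that
$\phi_j\circ\rho=\trop_j$ on this open set. This proves (ii). Since $\phi_0$ is
the identity, the case $j=0$ and the first step give (i).
\end{proof}

\begin{rmk}
The proof shows that toric modifications of the model over the nodes of $\bar D$
do not change $\rho$. In particular it does not matter in which order the $D_i$
are treated, or how the recipe of \cite{KL} is carried out at a node whose two
branches both carry centres.
\end{rmk}

\section{$K$-affine structures}\label{Kaff}

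\subsection{Construction}

We recall the definition from \cite[\S7.2, Theorem 4]{KS}. In a torus chart, let
$\Res(\varphi\,d\log z_1\wedge d\log z_2)$ be the constant term of the Laurent
series $\varphi$. Let $\Omega$ be a volume form whose coefficient $\varphi$ has
locally constant absolute value. An invertible function of absolute value $1$ is
locally $c(1+r)$ with $c\in R^\times$ and $|r|<1$, and
\[
\Res_\Omega\big(c(1+r)\big)
=c\,\exp\frac{\Res(\log(1+r)\,\Omega)}{\Res(\Omega)}
\]
is a homomorphism to $R^\times$, independent of all choices. One sets
$\Aff_K=\rho_*\Oc^\times/\ker\Res_\Omega$. Taking the slope of the valuation
gives the exact sequence \eqref{ext}.

In our case $\Omega$ is the invariant form of $T$. Up to a scalar it equals
$d\log x\wedge d\log y_j$ for every $j$, because $y_j/y_0$ is a function of $x$.
So the definition applies on $B^\sm$. By \eqref{ext}, over a torus chart
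$\Aff_K$ is the constant sheaf of monomials in the coordinates of that chart.
Thus $\Aff_K$ is a local system, and over $B_0$ it is the constant sheaf of
monomials $cz^m$.

The series $\log(1+w)$ has no constant term. Since $|w_l|<1$ over $V_j^+$ and
$|w_l^{-1}|<1$ over $V_j^-$, we have in $\Aff_K$
\begin{equation}\label{leading}
1+w_l\equiv1\ \text{ on }V_j^+,\qquad 1+w_l\equiv w_l\ \text{ on }V_j^- .
\end{equation}

\subsection{Monodromy}

Draw a small circle around each point $jv_i\in\Gamma$. Let it start on the side
$m_i>0$ and cross first $e_{j-1}$, then $e_j$. Join the starting points to the
origin by simple arcs in $B_0$ which meet each other only at the origin and
meet the circles only at their ends. This gives loops $\ell_{ij}$ based at the
origin.

\begin{prop}\label{monodromy}
Parallel transport in $\Aff_K$ along $\ell_{ij}$ is
$cz^m\mapsto cz^m\,w_{ij}^{\langle m,v_i\rangle}$. In particular, parallel
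transport in $\Lv$ is $m\mapsto m+\langle m,v_i\rangle m_i$.
\end{prop}

\begin{proof}
Let $f=cz^m$ and $d=\langle m,v_i\rangle$. The function
$f\prod_{l\le j}(1+w_l)^{-d}$ is a monomial in $x$ and $y_j$, so it defines a
section of $\Aff_K$ over $V_j$. By \eqref{leading}, crossing $e_j$ from $V_j^+$
to $V_j^-$ therefore multiplies $f$ by $(w_1\cdots w_j)^{-d}$. This does not
change $d$. The loop crosses $e_{j-1}$ in this direction and $e_j$ in the
opposite one, so it multiplies $f$ by
$(w_1\cdots w_{j-1})^{-d}(w_1\cdots w_j)^{d}=w_j^d$.
\end{proof}

\section{Non-archimedean periods}\label{period}

\subsection{Tropical cycles}

We use singular homology with sheaf coefficients \cite[VI.12]{Bre}, as in
\cite{Rud}. A chain is a finite sum of singular simplices, each carrying a
section of the pullback of the sheaf. The pairing with the class of \eqref{ext}
is the connecting homomorphism
\[
\Pc^\an\colon H_1(B^\sm,\Lv)\longrightarrow H_0(B^\sm,K^\times)=K^\times,
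\]
which lifts a cycle to a chain with coefficients in $\Aff_K$ and takes its
boundary. (The opposite sign convention would only change the sign of the
isomorphism in Theorem \ref{main}.)

\begin{prop}\label{tropical}
There is an isomorphism $H_1(B,\iota_*\Lv)\cong A$ under which $\Pc^\an$
descends to the map $a\mapsto w^a$.
\end{prop}

\begin{proof}
The punctured plane $B^\sm$ is homotopy equivalent to the wedge of the loops
$\ell_{ij}$. Hence $H_1(B^\sm,\Lv)$ is the group of chains
$\gamma=\sum\ell_{ij}\otimes\xi_{ij}$ with zero boundary, where $\xi_{ij}\in M$
is the coefficient at the start of $\ell_{ij}$. Put
$a_{ij}=\langle\xi_{ij},v_i\rangle$. By Proposition \ref{monodromy}, the lift
$\sum\ell_{ij}\otimes z^{\xi_{ij}}$ has boundary $w^a$, placed at the origin. So
$\gamma$ is a cycle exactly when $a\in A$, and then $\Pc^\an(\gamma)=w^a$.

Since the $v_i$ are primitive, $\gamma\mapsto a$ maps $H_1(B^\sm,\Lv)$ onto $A$.
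Its kernel is generated by the cycles $\ell_{ij}\otimes m_i$. It remains to show
that $H_1(B^\sm,\Lv)\to H_1(B,\iota_*\Lv)$ is onto and has the same kernel.

Let $\Delta$ be a small disc around $s=jv_i$. By Proposition \ref{monodromy},
pairing with $v_i$ defines a map from $\iota_*\Lv|_\Delta$ to the constant sheaf
$\Z$. It vanishes on the stalk at $s$, and its kernel is the constant sheaf
$\Z m_i$. A simplex is connected, so if it passes through $s$ its coefficient
lies in $\Z m_i$. Hence the relative chain complexes of
$(\Delta,\Delta\setminus s)$ with coefficients in $\iota_*\Lv$ and in $\Z m_i$
are equal. Their homology is $\Z m_i$ in degree $2$ and zero otherwise, and the
generator has boundary $\pm\ell_{ij}\otimes m_i$ in $H_1(B^\sm,\Lv)$. Excision
and the long exact sequence of $(B,B^\sm)$ now give the required exact sequence
\[
\bigoplus_{i,j}\Z\,(\ell_{ij}\otimes m_i)\longrightarrow H_1(B^\sm,\Lv)
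\longrightarrow H_1(B,\iota_*\Lv)\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Comparison of the two period maps}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{tropical} and \ref{algebraic} give
$H_1(B,\iota_*\Lv)\cong A\cong D^\perp$, and they identify both $\Pc^\an$ and
$\Pc$ with $a\mapsto w^a$.
\end{proof}

Under this isomorphism the coefficient of $E_{ij}$ in a class is $-a_{ij}$, the
signed multiplicity of the cycle around $jv_i$. This is the rule that defines
the tropical correspondence of \cite[\S4.2]{KL}.

\begin{proof}[Proof of Corollary \ref{integrals}]
Proposition \ref{algebraic} and its proof hold over $\C$ as well. So the
algebraic period of $\gamma_t$ is $\prod\mu_{ij}(t)^{-a_{ij}}$, whose expansion
is $\Pc^\an(\gamma)$. For a complex Looijenga pair, the algebraic period equals
the exponentiated integral in the statement \cite[Proposition 3.12]{Fri}.
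\end{proof}

\begin{eg}
Blow up one point on each coordinate line of $\mathbb P^2$. Then $A$ is
generated by $(1,1,1)$, which corresponds to $H-E_{11}-E_{21}-E_{31}$, where $H$
is the class of a line. Both periods equal $(\mu_{11}\mu_{21}\mu_{31})^{-1}$. By
the theorem of Menelaus, this is $1$ exactly when the three points are
collinear.
\end{eg}

\subsection{Extension to bad reduction}\label{badsec}

\begin{thm}\label{bad}
For arbitrary $\mu_{ij}\in K^\times$, there is a model of $U$, obtained from
$\bar\Yc$ by log crepant blowups, for which the conclusions of Theorem
\ref{main} and Corollary \ref{integrals} hold.
\end{thm}

\begin{proof}
We first replace $\bar\Yc$ by another toric model. Call $\langle m_i,b\rangle$
the \emph{level} of an unbounded edge $b+\R_{\ge0}v_i$, where $b\in N$. The edge
of highest level in direction $v_i$ bounds a cell
$b+\R_{\ge0}v_{i-1}+\R_{\ge0}v_i$. Blowing up the stratum of the other edge of
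this cell creates the edge $b+v_{i-1}+\R_{\ge0}v_i$, one level higher. Using
$v_{i+1}$ instead, we can go one level below the lowest. Such blowups keep the
special fibre reduced, and they at most shorten the existing unbounded edges.
So the levels in each direction form an interval of integers, which we can
enlarge until it contains $\val\mu_{ij}$ for every $j$. Assign $q_{ij}$ to the
edge of direction $v_i$ and level $\val\mu_{ij}$.

The toric chart of an edge $b+\R_{\ge0}v_i$ is $\Spec R[x^{\pm1},y_0]$, where
$x=t^{-\langle m_i,b\rangle}x_i$ and $y_0=t^{-\langle m',b\rangle}z^{m'}$. The
centres assigned to this edge satisfy $w_{ij}\in R^\times x$. This is the
situation of \S\S\ref{modelsec}--\ref{fibsec}, translated by $b$. Apply
Construction \ref{model} to each unbounded edge and its centres, with the
stratum of that edge in place of $C_i$. The singular points on the edge are
$b+v_i,b+2v_i,\dots$, one for each centre. The cuts $b+[1,\infty)v_i$ that
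define $B_0$ are disjoint and miss the origin, since they lie in the interiors
of distinct edges. The proofs of Propositions \ref{charts}, \ref{monodromy} and
\ref{tropical} now apply with these edges in place of the rays $\R_{\ge0}v_i$.
Proposition \ref{algebraic} and the proof of Corollary \ref{integrals} made no
assumption on $\val\mu_{ij}$.
\end{proof}

\end{document}
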